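\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={5.5in, 8.5in}]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}

\newcommand{\NN}{{\mathbb{N}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\FF}{{\mathbb{F}}}

\begin{document}
\title[Nilmanifolds with prescribed Reidemeister numbers]{Fixed points of diffeomorphisms on nilmanifolds with prescribed Reidemeister numbers}
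\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be any recursively enumerable set of positive integers and let $c,k\geq 2$. We construct a $c$-step nilmanifold which, for every $n\in S$, has an Anosov diffeomorphism with exactly $n$ fixed points, while the Nielsen number of any of its homeomorphisms lies in $S$ or is divisible by the $k$-th power of a prime. So, up to sets of arbitrarily small density, the Reidemeister spectra of finitely generated torsion-free nilpotent groups are exactly the recursively enumerable sets. We also show that there is a $2$-step nilpotent group whose spectrum is not computable, and that no algorithm decides whether a nilmanifold has an Anosov diffeomorphism with exactly one fixed point.
\end{abstract}

\maketitle

\section{Fixed point theory on nilmanifolds}\label{sec:intro}

This paper is about the following question: which sets of integers arise as the minimal numbers of fixed points in the homotopy classes of diffeomorphisms of a nilmanifold? We begin with the facts that turn this into a question on groups. More background can be found in \cite{Jia83,DTV20}.

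\medskip

The fixed points of a self-map $f$ of a closed manifold are divided into fixed point classes. The Reidemeister number $R(f)$ counts all of these classes, including the empty ones, and the Nielsen number $N(f)$ counts those of non-zero index. Every map homotopic to $f$ has at least $N(f)$ fixed points. If $f$ induces the endomorphism $\varphi$ of the fundamental group, then $R(f)$ equals the number $R(\varphi)$ of classes of the relation $x\sim yx\varphi(y)^{-1}$ on that group.

A nilmanifold is a quotient $N\backslash G$ of a connected, simply connected nilpotent Lie group $G$ by a lattice $N$. By the work of Mal'cev, the groups $N$ which occur are the finitely generated torsion-free nilpotent groups, and an automorphism $\varphi$ of $N$ extends uniquely to $G$. It therefore gives an automorphism $d\varphi$ of the Lie algebra of $G$ and a diffeomorphism $f_\varphi$ of $N\backslash G$. For any map $f$ inducing $\varphi$, with Lefschetz number $L(f)$, we have (\cite{Ano85,HK97})
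\begin{equation}\label{eq:anosov}
N(f)=|L(f)|=|\det(1-d\varphi)|,\qquad
R(\varphi)=\begin{cases}N(f)&\text{if }N(f)\neq0,\\ \infty&\text{if }N(f)=0.\end{cases}
\end{equation}
When $R(\varphi)$ is finite, $f_\varphi$ has exactly $R(\varphi)$ fixed points (see \cite[Section 2]{DTV20}), and so it attains the minimum in its homotopy class.

A linear map is \emph{hyperbolic} if it has no eigenvalue of absolute value $1$, and we call $\varphi$ hyperbolic if $d\varphi$ is. In that case $f_\varphi$ is an Anosov diffeomorphism. Conversely, Manning \cite{Man74} showed that every Anosov diffeomorphism $f$ of a nilmanifold is topologically conjugate to a hyperbolic nilmanifold automorphism. In particular, it has exactly $N(f)$ fixed points.

\section{Reidemeister spectra and graded Lie rings}\label{sec:spectra}

By the above, the numbers we are asking for are the finite elements of the \emph{Reidemeister spectrum}
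\[\Spec_R(N)=\{R(\varphi)\mid\varphi\in\Aut(N)\}\subseteq\NN\cup\{\infty\},\qquad \NN=\{1,2,\ldots\}.\]
The spectrum is \emph{full} if it is all of $\NN\cup\{\infty\}$, and $N$ has the \emph{$R_\infty$ property} if it is $\{\infty\}$.

The spectrum of $\ZZ$ is $\{2,\infty\}$ and that of $\ZZ^r$ is full for $r\geq2$. Let $N_{r,c}$ be the free $c$-step nilpotent group of rank $r\geq2$. Roman'kov \cite{Rom11} found the spectra of $N_{2,2}$, $N_{2,3}$ and $N_{3,2}$. Their finite parts consist, respectively, of the even numbers, the doubles of squares and the numbers not congruent to $2$ modulo $4$. Dekimpe and Gon\c{c}alves \cite{DG14} proved that $N_{r,c}$ has the $R_\infty$ property exactly when $c\geq2r$. Dekimpe, Tertooy and Vargas \cite{DTV20} showed that the spectrum of $N_{r,2}$ is full for $r\geq4$, described that of $N_{3,3}$ by a polynomial in two variables, and conjectured that the spectrum of $N_{r,c}$ is never full for $c>2$. Further results concern groups defined by graphs \cite{DL23}, $2$-step groups with cyclic commutator subgroup \cite{DL24}, direct products \cite{Sen22} and the relation with plethysm \cite{Sen25}.

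\medskip

These results treat particular families of groups. In general there is one evident restriction. From a finite presentation of $N$ one can list all pairs of mutually inverse endomorphisms, and evaluate \eqref{eq:anosov} on the factors of the lower central series. Hence $\Spec_R(N)\cap\NN$ is \emph{recursively enumerable}: its elements can be listed by a program.

Call a positive integer \emph{$k$-free} if it is not divisible by the $k$-th power of a prime. Our main result, Theorem~\ref{thm:main}, says that on the $k$-free integers \emph{there is no other restriction}, for any $k\geq2$ and any nilpotency class $c\geq2$. As a consequence, Reidemeister spectra of nilpotent groups cannot be computed (Theorem~\ref{thm:undecidable}).

The starting point is a feature of the proof in \cite{DTV20}, where a Reidemeister number is written as a product of two factors, one of which is made equal to $n$ and the other to $1$. We use many factors. Requiring all but one of them to be $1$ is then a system of equations, and in Sections~\ref{sec:res} and~\ref{sec:tensor} we show that such a system can simulate any Diophantine equation. In Section~\ref{sec:lie} we build a nilpotent group in which every violation of the system contributes a $k$-th power to the Reidemeister number.

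\medskip

From here on, a \emph{module} is a free $\ZZ$-module of finite rank, and a subscript $\QQ$ denotes extension of scalars. For an automorphism $g$ of a module we put
\[\Delta(g)=|\det(1-g)|,\]
with $\Delta=1$ on the zero module. This is a non-negative integer and it is multiplicative in short exact sequences. The contragredient $g^\vee$ of $g$, acting on the dual module, satisfies $\Delta(g^\vee)=\Delta(g)$.

\begin{defi}
A \emph{graded Lie ring of class $c$} is a module $L=L_1\oplus\cdots\oplus L_c$, with $L_c\neq0$, carrying a Lie bracket such that $[L_i,L_j]\subseteq L_{i+j}$ and $L_1$ generates $L_\QQ$. An automorphism is \emph{graded} if it preserves each $L_i$.
\end{defi}

\begin{lem}\label{lem:group}
For a graded Lie ring $L$ of class $c$ there is a lattice $N$ in the simply connected Lie group of $L\otimes\RR$ such that $\varphi\mapsto d\varphi$ is an isomorphism $\Aut(N)\to\Aut(L)$. The finite elements of $\Spec_R(N)$ are the non-zero values of $\Delta$ on graded automorphisms of $L$.
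\end{lem}

\begin{proof}
Let $m$ be a common denominator of the coefficients of the Baker--Campbell--Hausdorff series up to degree $c$. Then $N=\exp(mL)$ is a subgroup, and hence a lattice. Its automorphisms correspond to the automorphisms of $L\otimes\RR$ which preserve $mL$, that is, to those of $L$. An automorphism of $L$ preserves each $L_i\oplus\cdots\oplus L_c$, since this is the intersection of $L$ with a term of the lower central series of $L_\QQ$. It therefore induces a graded automorphism with the same eigenvalues, and \eqref{eq:anosov} gives the last statement.
\end{proof}

Note that a basis of $mL$ adapted to the grading gives a Mal'cev basis of $N$. So a finite presentation of $N$ can be computed from the structure constants of $L$.

\section{Equations in resultants}\label{sec:res}

For $n\in\ZZ$, let $\tau(n)$ be the trace of $C^{24}$, where $C\in\GL_2(\ZZ)$ has trace $n$ and determinant $-1$. Thus $\tau(n)=\alpha^{24}+\alpha^{-24}$ with $\alpha=(|n|+\sqrt{n^2+4})/2$. This is a strictly increasing function of $|n|$, and $\tau(0)=2$. The eigenvalues of $C$ modulo $5$ lie in $\FF_{25}^\times$, so
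\[\tau(n)\equiv2\pmod5\quad\text{for all }n.\]

\begin{defi}
A \emph{resultant system} has finitely many unknowns $P_i$, which are monic polynomials in $\ZZ[y]$. Each has a \emph{level} $h_i\in\{24,48\}$ and a prescribed reduction modulo $5$, which is either linear or one of $(y-1)^2$, $(y+1)^2$, $y^2-2$. We identify a linear unknown $y-a$ with the integer $a$. The system consists of finitely many equations of the following types, where $n\in\ZZ$ is a parameter:
\begin{enumerate}
\item[(R1)] $a-2=\pm1$, for a linear unknown $a$;
\item[(R2)] $\Res(P_i,P_j)=\pm1$, for two unknowns of the same level;
\item[(R3)] $b-(a^2-2)=\pm1$, for linear unknowns $a$ of level $24$ and $b$ of level $48$;
\item[(R4)] $a-\tau(n)=\pm1$, for a linear unknown $a$ of level $24$.
\end{enumerate}
A solution is \emph{hyperbolic} if all roots of all the $P_i$ are real and greater than $2$.
\end{defi}

None of these equations involves more than two unknowns. The next lemma shows that they can nevertheless express a linear relation between three integers.

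\begin{lem}\label{lem:midpoint}
Let $a,b,b'$ be integers congruent to $0,2,-2$ modulo $5$. Then $b+b'=2a$ if and only if there are monic quadratic polynomials $Q,Q',P\in\ZZ[y]$, congruent to $(y-1)^2$, $(y+1)^2$, $y^2-2$ modulo $5$, such that each of
\[Q(a),\quad Q(b),\quad Q'(a),\quad Q'(b'),\quad\Res(P,Q),\quad\Res(P,Q')\]
equals $\pm1$. In that case they can be chosen with all roots real and between $b$ and $b'$.
\end{lem}

\begin{proof}
Put $z=y-a$, $B=b-a$ and $B'=b'-a$. Evaluating at the roots of the second polynomial gives
\begin{equation}\label{eq:res}
\Res(z^2+sz+m,\;z^2-Tz+1)=(s+T)(s+mT)+(m-1)^2.
\end{equation}
If $B'=-B$, take $Q=z^2-Bz+1$, $Q'=z^2+Bz+1$ and $P=z^2+2-B^2$. By \eqref{eq:res} both resultants are $1$. The remaining assertions are immediate, as $|B|\geq2$.

Conversely, let $Q,Q',P$ be given. All six numbers are congruent to $1$ modulo $5$, so they equal $1$. Hence $Q=z^2-Bz+1$ and $Q'=z^2-B'z+1$. Write $P=z^2+sz+m$, where $s\equiv0$ and $m\equiv-2$ modulo $5$. By \eqref{eq:res}, the distinct integers $B,B'$ are the roots of
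\[(s+T)(s+mT)+m(m-2).\]
So $m(B+B')=-s(m+1)$, which forces $s=mt$ for an integer $t\equiv0\pmod5$. Dividing by $m$ we get
\[(T-B)(T-B')=(T+mt)(T+t)+m-2.\]
For $x=B+t$ and $x'=B'+t$ this yields $xx'=m-2$ and
\[x+x'=(1-m)t=-t(xx'+1).\]
Now $x\equiv2$ and $x'\equiv-2$ modulo $5$, so $|x|,|x'|\geq2$ and
\[(xx'+1)^2-(x+x')^2=(x^2-1)({x'}^2-1)>0.\]
It follows that $t=0$, and then $B+B'=0$.
\end{proof}

We will use the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat70,Dav73} in the following form. For every recursively enumerable set $S'\subseteq\NN$ there is a polynomial $D$ with integer coefficients such that an integer $x_0\geq0$ lies in $S'$ if and only if $D(x_0,x_1,\ldots,x_m)=0$ for some integers $x_1,\ldots,x_m$. Moreover, $D$ can be computed from a program which lists $S'$.

\begin{prop}\label{prop:system}
For every recursively enumerable set $S\subseteq\NN$ there is a resultant system which has no solution if $|n|\notin S$, and has a hyperbolic solution if $n\in S$.
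\end{prop}

\begin{proof}
Take $D$ for the set $S'=\{(\tau(n)-2)/5\mid n\in S\}$. After replacing each of $x_1,\ldots,x_m$ by a difference of two variables, we may assume that there is a solution in positive integers whenever $x_0\in S'$. Write $D=0$ as an equality between two non-zero polynomials with non-negative coefficients, and introduce variables for all partial sums and products. Since $xx'=x''$ is equivalent to $(x+x')^2=x^2+{x'}^2+x''+x''$, we arrive at a system of equations of the forms $x=1$, $x+x'=x''$ and $x^2=x'$. For $x_0\geq0$, it has a positive solution if $x_0\in S'$ and no integer solution otherwise.

Replace each variable $x$ by a linear unknown $u=5x$, of level $24$ and residue $0$. We have to express
\[u_0=\tau(n)-2,\qquad u=5,\qquad u+v=w,\qquad u^2=5v.\]
This is done with new unknowns, as follows.
\begin{itemize}
\item \emph{Shifts.} For linear unknowns (R2) reads $b-a=\pm1$, and the residues determine the sign. A chain of such equations expresses $b=a+t$ for any fixed integer $t$.
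\item \emph{Constants.} With residue $3$, (R1) says that $a=3$. With residue $1$, (R4) says that $a=\tau(n)-1$. By shifting we get $u=5$, at either level, and $u_0=\tau(n)-2$.
\item \emph{Midpoints.} Let $u,v,a$ have the same level and residue $0$. Lemma~\ref{lem:midpoint}, applied to $a$ and the shifts $b=u+2$ and $b'=v-2$, expresses $u+v=2a$ by equations of type (R2).
\item \emph{Sums.} We obtain $2u$ as the shift $u'+5$ of an unknown $u'$ with $5+u'=2u$, and likewise we obtain $2v$. Then $u+v=w$ says that $w$ is the midpoint of $2u$ and $2v$. This works at either level.
\item \emph{Squares.} If $a$ has level $24$ and residue $0$, and $b$ has residue $-1$, then (R3) says that $b=a^2-1$. So $a^2$ is available at level $48$. Finally, $u^2=5v$ is equivalent to $(v+5)^2=v^2+u^2+u^2+25$, which requires only sums and a shift at level $48$.
\end{itemize}
A solution of the resulting system implies that $(\tau(n)-2)/5\in S'$, and so $|n|\in S$. If $n\in S$, start from a positive solution in the variables $x$. Then every linear unknown above is at least $3$, and by Lemma~\ref{lem:midpoint} the same can be arranged for the roots of the quadratic unknowns.
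\end{proof}

\section{Tensor groups}\label{sec:tensor}

We now translate a resultant system into a statement about a group of integer matrices. As in Chevalley's description of algebraic groups, the group will be given by tensors. For a non-zero module $U$ put $U^+=U\oplus\ZZ e$. We let $\GL(U)$ act on $U^+$ by fixing $e$, and diagonally on the tensor powers of $U^+$. By tensoring with copies of $e$, we regard each tensor power as a submodule of the higher ones.

\begin{defi}
A subgroup $\Gamma\leq\GL(U)$ is a \emph{tensor group} if there are finitely many non-zero submodules $A_j$ of tensor powers of $U^+$ such that
\[\Gamma=\{\gamma\in\GL(U)\mid\gamma A_j=A_j\text{ for all }j\}.\]
\end{defi}

The $A_j$ need not be direct summands. Clearly the intersection of two tensor groups is a tensor group.

\begin{lem}\label{lem:congruence}
The preimage in $\GL(U)$ of any subgroup $\Phi\leq\GL(U/5U)$ is a tensor group.
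\end{lem}

\begin{proof}
Let $u_1,\ldots,u_r$ be a basis of $U$, and let $t$ be the reduction of $(e+u_1)\otimes\cdots\otimes(e+u_r)$ modulo $5$. The vectors $gt$ with $g\in\GL(U/5U)$ are distinct and have coefficient $1$ at $e^{\otimes r}$, so no two are proportional. Let $q$ be their number. A product of $q$ linear forms can be chosen to vanish at all of them except a given one. Hence the tensors $(gt)^{\otimes q}$ are linearly independent, and the span of those with $g\in\Phi$ has stabiliser $\Phi$. Its preimage in $(U^+)^{\otimes rq}$ is the required submodule.
\end{proof}

\begin{defi}
A \emph{code} for a set $S\subseteq\NN$ consists of a tensor group $\Gamma\leq\GL(U)$ and $\Gamma$-invariant submodules $E,F$ of $(U^+)^{\otimes2}$, with $E\cap F=0$ and $F\neq0$, such that the restrictions $\gamma_E,\gamma_F$ of the elements $\gamma\in\Gamma$ satisfy:
\begin{enumerate}
\item[(C1)] if $s=\pm1$ and $\Delta(s\gamma_F)=1$, then $s=1$ and $\Delta(\gamma_E)\in S$;
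\item[(C2)] for each $n\in S$ there is a $\gamma$ with $\gamma_E$ and $\gamma_F$ hyperbolic, $\Delta(\gamma_F)=1$ and $\Delta(\gamma_E)=n$.
\end{enumerate}
\end{defi}

\begin{prop}\label{prop:code}
Every recursively enumerable set $S\subseteq\NN$ has a code.
\end{prop}

\begin{proof}
Take the system of Proposition~\ref{prop:system}, with unknowns $P_i$ $(i\geq1)$ of degree $r_i$ and level $h_i$.

\smallskip\noindent\emph{Matrices and polynomials.} The characteristic polynomial of $B\in\Sp_{2r}(\ZZ)$ is $\chi_B(x)=x^rP(x+x^{-1})$ for a unique monic $P\in\ZZ[y]$, which we call its trace polynomial. For $r\leq2$, every $P$ is the trace polynomial of a matrix $B(P)$ whose entries are integer polynomials in the coefficients of $P$. Indeed, let
\[B(P)=\begin{pmatrix}A&-H^{-1}\\H&0\end{pmatrix},\]
where $A=(a)$ and $H=(1)$ if $P=y-a$, and
\[A=\begin{pmatrix}0&-m\\1&-s\end{pmatrix},\qquad H=\begin{pmatrix}0&1\\1&-s\end{pmatrix}\qquad\text{if }P=y^2+sy+m.\]
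This matrix is symplectic because $H$ and $HA$ are symmetric, and its characteristic polynomial is $\det(x^2-xA+1)$.

Let $U_i$ be a direct sum of $h_i$ blocks $\ZZ^{2r_i}$. Let $G_i\leq\GL(U_i)$ be the wreath product of $\Sp_{2r_i}(\ZZ)$ with the symmetric group on the blocks. Suppose that $\gamma_i\in G_i$ permutes the blocks in a single cycle, and let $B_i$ be the restriction of $\gamma_i^{h_i}$ to the first block. We say that $\gamma_i$ \emph{carries} the trace polynomial of $B_i$. The characteristic polynomial of $\gamma_i$ is $\chi_{B_i}(x^{h_i})$, so
\[\Delta(\gamma_i\otimes g)=\Delta(B_i\otimes g^{h_i})\]
for every automorphism $g$ of a module. Also, $\Delta(B\otimes B')=\Res(P,P')^2$ for symplectic matrices with trace polynomials $P,P'$.

Put $U_0=\ZZ^2$, and let $C\in\GL(U_0)$ have trace $n$ and determinant $-1$. We attach a module to each equation of the system. If each $\gamma_i$ carries $P_i$, written $y-a_i$ when it is linear, the two formulas above give:
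\begin{equation}\label{eq:table}
\begin{array}{lll}
\text{equation}&\text{module}&\text{value of }\Delta\\ \hline
\text{(R1)}&U_i&\Delta(B_i)=|a_i-2|\\
\text{(R2)}&U_i\otimes U_j&\Delta(B_i\otimes B_j)^{h_i}=\Res(P_i,P_j)^{2h_i}\\
\text{(R3)}&U_i\otimes U_j&\Delta(B_i^2\otimes B_j)^{24}=(a_j-a_i^2+2)^{48}\\
\text{(R4)}&U_i\otimes U_0&\Delta(B_i\otimes C^{24})=(a_i-\tau(n))^2.
\end{array}
\end{equation}
In each case the equation holds exactly when this value is $1$.

\smallskip\noindent\emph{The group.} Put $U_*=\ZZ^3$ and $U=U_0\oplus U_*\oplus\bigoplus_{i\geq1}U_i$. Then
\[\Gamma'=\GL(U_0)\times\GL(U_*)\times\prod_{i\geq1}G_i\]
is a tensor group. To see this, let $\omega_{ij}$ be the standard alternating $2$-tensor of the $j$-th block of $U_i$. Consider the stabiliser of the summands of $U$ and of the modules $\sum_j\ZZ\omega_{ij}$ and $\ZZ(e\otimes e+\sum_j\omega_{ij})$. The only tensors of rank $2r_i$ in $\sum_j\ZZ\omega_{ij}$ are multiples of a single $\omega_{ij}$, so an element of this stabiliser permutes the blocks of $U_i$. As it fixes $\sum_j\omega_{ij}$, it does so by symplectic maps. So the stabiliser is $\Gamma'$.

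Let $g_i(P)\in G_i$ map each block to the next by the identity, and the last block to the first by $B(P)$. It carries $P$. If $P$ has the reduction prescribed for $P_i$, then the reduction $f_i$ of $g_i(P)$ modulo $5$ does not depend on $P$. Let $g_*$ be the companion matrix of
\[x^3+2x^2-3x+1\equiv(x+1)(x^2+x+1)\pmod5,\]
and let $f_*$ be its reduction. Define $\Gamma$ as the group of elements of $\Gamma'$ whose reduction lies in the subgroup
\[\Phi=\{(\bar C,f_*^\nu,(f_i^\nu)_i)\mid\nu\in\ZZ,\ \bar C\in\GL_2(\FF_5),\ \det\bar C=(-1)^\nu\}.\]
It is a tensor group by Lemma~\ref{lem:congruence}. Let $E=U_0$, and let $F$ be the direct sum of $U_*$ and the modules attached to the equations.

\smallskip\noindent\emph{Proof of} (C1). Let $\gamma=(C,\gamma_*,(\gamma_i)_i)\in\Gamma$, with exponent $\nu$ as in the definition of $\Phi$, and suppose that $\Delta(s\gamma_F)=1$. Then $\Delta$ equals $1$ on each summand of $F$. Modulo $5$ we have
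\[\det(1-s\gamma_*)\equiv(1-s(-1)^\nu)\cdot\begin{cases}2+s&\text{if }3\nmid\nu,\\(1-s)^2&\text{if }3\mid\nu.\end{cases}\]
For $s=-1$ the right side is $0$, $2$ or $8$, and none of these is congruent to $\pm1$. So $s=1$, and then $\nu$ must be prime to $6$.

It follows that $\det C=-1$ and that each $\gamma_i$ permutes the blocks in a single cycle. The matrix $B_i$ is congruent to $B(P)^\nu$, where $P$ has the prescribed reduction. For each of the allowed reductions, $x^{r_i}P(x+x^{-1})$ is congruent to a product of cyclotomic polynomials of orders in $\{1,2,3,4,6,8\}$. Taking $\nu$-th powers permutes the roots of such a product. Hence the polynomial $P_i$ carried by $\gamma_i$ has the prescribed reduction. By \eqref{eq:table}, the $P_i$ solve the system for $n=\tr C$. Therefore $\Delta(\gamma_E)=|1-\tr C+\det C|=|n|$ lies in $S$.

\smallskip\noindent\emph{Proof of} (C2). For $n\in S$ take a hyperbolic solution $(P_i)_i$ and put
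\begin{equation}\label{eq:gamma}
\gamma=(C,g_*,(g_i(P_i))_i)\in\Gamma,\qquad C=\begin{pmatrix}0&1\\1&n\end{pmatrix}.
\end{equation}
Then $\Delta(\gamma_E)=n$ and $\Delta(g_*)=1$, so $\Delta(\gamma_F)=1$ by \eqref{eq:table}. The matrix $C$ is hyperbolic. So is $g_*$, since it lies in $\GL_3(\ZZ)$ and has no eigenvalue $\pm1$. On each module in \eqref{eq:table}, the $24$th or $48$th power of $\gamma$ has the same set of eigenvalues as the matrix in the last column. These eigenvalues are real and positive, and they differ from $1$ because $\Delta\neq0$. So $\gamma_F$ is hyperbolic.
\end{proof}

\section{The Lie ring of a code}\label{sec:lie}

Bryant and Groves \cite{BG86} showed how to realise algebraic and arithmetic groups by automorphisms of nilpotent Lie algebras and groups. Here we need control of a different kind. The class is prescribed, and every module which we add in order to restrict the automorphisms contributes its own factor to $\Delta$. The following lemma allows us to make these factors equal to $1$.

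\begin{lem}\label{lem:neutral}
Let $g$ be an automorphism of a module of rank $r$, and let $t\geq r+4$. There is a $w\in\GL_t(\ZZ)$ such that $w$ and $g\otimes w$ are hyperbolic and $\Delta(w)=\Delta(g\otimes w)=1$.
\end{lem}

\begin{proof}
Let $q$ be the characteristic polynomial of $g^{-1}\oplus(1)$, and put $l=t-r-2\geq2$. For $M\in\ZZ$, let $w$ be the companion matrix of
\[p(x)=1+xq(x)(x^l+M).\]
If $\lambda$ is an eigenvalue of $g\oplus(1)$, then $\det(1-\lambda w)=\lambda^tp(\lambda^{-1})=\lambda^t$. So $\Delta(w)=\Delta(g\otimes w)=1$ for every $M$.

Both maps are hyperbolic unless $p$ has a root on one of the finitely many circles $|x|=\rho$ which contain a root of $q$. A root of $p$ satisfies $\Theta(x)=M$, where $\Theta(x)=-x^l-1/(xq(x))$. If one circle contained such a root for infinitely many $M$, then $\Theta$ would be real at infinitely many of its points. This would give $\Theta(x)=\Theta(\rho^2/x)$ identically. But $\Theta$ has a simple pole at $0$ and a pole of order $l\geq2$ at infinity. So all but finitely many $M$ will do.
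\end{proof}

Fix a code $(\Gamma,E,F)$ for a set $S$, and integers $c,k\geq2$. The construction has three steps, and the first two are phrased in the following terms.

\begin{defi}
Let $L$ be a graded Lie ring, and let $K$ be a direct summand of the module $L_2$ which is central in $L$. A group $\mathcal A$ of graded automorphisms preserving $K$ \emph{represents} $S$ if
\begin{enumerate}
\item[(L1)] $\Delta(\varphi_K)\in S$ for all $\varphi\in\mathcal A$ with $\Delta(\varphi_{L/K})=1$;
\item[(L2)] each $n\in S$ equals $\Delta(\varphi_K)$ for a hyperbolic $\varphi\in\mathcal A$ with $\Delta(\varphi_{L/K})=1$.
\end{enumerate}
\end{defi}

\subsection{A Lie ring with a decomposition}

Choose $d\geq2$ so that the modules defining $\Gamma$ lie in $(U^+)^{\otimes d}$. Let $A_1,\ldots,A_m$ be these modules together with $\ZZ e^{\otimes d}$ and $U\otimes e^{\otimes(d-1)}$. Let $V$ be the dual of $U^+$. For any submodule $A\leq(U^+)^{\otimes d}$, the restriction map $\pi_A:V^{\otimes d}\to A^*$ has finite cokernel.

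We take non-zero auxiliary modules
\begin{equation}\label{eq:aux}
W,\ W',\ W_1,\ldots,W_m,\ D_2,\ldots,D_c,
\end{equation}
whose ranks are chosen below. Put $X=D_1=V^{\otimes d}\otimes W$, and let $Y,Y'$ be two copies of $V\otimes W'$. The module $L$ is the direct sum of
\begin{itemize}
\item $D_{ij}=D_i\otimes\cdots\otimes D_j$ in degree $j-i+1$, for $1\leq i\leq j\leq c$;
\item $Y$, $Y'$, $W^*$ and $W_1,\ldots,W_m$ in degree $1$;
\item $Z=V^{\otimes(d+1)}\otimes W\otimes W'$, the modules $A_j^*\otimes W\otimes W_j$, and $E^*\oplus F^*$ in degree $2$.
\end{itemize}
For $x\in D_{ij}$ and $x'\in D_{j+1,l}$ we put $[x,x']=x\otimes x'\in D_{il}$. For $v\otimes a\in X$ we put
\begin{align*}
[v\otimes a,\,u\otimes a']&=u\otimes v\otimes a\otimes a'\in Z&&(u\otimes a'\in Y),\\
[v\otimes a,\,u\otimes a']&=v\otimes u\otimes a\otimes a'\in Z&&(u\otimes a'\in Y'),\\
[v\otimes a,\,a_j]&=\pi_{A_j}(v)\otimes a\otimes a_j&&(a_j\in W_j),\\
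[v\otimes a,\,\xi]&=\xi(a)\,\pi_{E\oplus F}(v)&&(\xi\in W^*).
\end{align*}
All brackets between summands which do not follow from these by skew-symmetry are zero. On $\bigoplus D_{ij}$ the bracket is the commutator of an associative product. The other brackets have central values and depend only on the degree one components. So the Jacobi identity holds, and $L$ is a graded Lie ring of class $c$. We put $K=E^*$.

Apart from $W^*$ and $E^*\oplus F^*$, each summand of $L$ is a tensor product of a module from \eqref{eq:aux}, on the right, with a module which involves only earlier terms of \eqref{eq:aux}, on the left. We choose the ranks in \eqref{eq:aux} from left to right, making each exceed by at least $4$ the total rank of the left factors with which it occurs.

Write $X_1,\ldots,X_p$ for the summands of degree one, that is, for $X$, $D_2,\ldots,D_c$, $Y$, $Y'$, $W^*$, $W_1,\ldots,W_m$.

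\begin{lem}\label{lem:first}
The graded automorphisms of $L$ which preserve each $X_i$ also preserve $K$, and they form a group which represents $S$.
\end{lem}

\begin{proof}
Let $\varphi$ be such an automorphism, acting as $g,\kappa,\kappa'$ on $X,Y,Y'$. It preserves $L\cap[X_i,X_j]_\QQ$ for all $i,j$. So it preserves $Z$, each $A_j^*\otimes W\otimes W_j$, and $E^*\oplus F^*$.

Number the factors $V$ of $Z$ from $0$ to $d$. The brackets with $Y$ and $Y'$ give two descriptions of $\varphi_Z$:
\begin{enumerate}
\item[(a)] it is $\kappa$ on the factors $0,W'$, tensored with $g$ on the factors $1,\ldots,d,W$;
\item[(b)] it is $g$ on the factors $0,\ldots,d-1,W$, tensored with $\kappa'$ on the factors $d,W'$.
\end{enumerate}
Let $R_i\subseteq\End(Z)$ be the copy of $\End(V)$ acting on factor $i$. Conjugation by $\varphi_Z$ preserves the subring of maps acting only on the factors $0,W'$, and the subring of maps acting only on the factors $0,\ldots,d-1,W$. Hence it preserves their intersection $R_0$. Every automorphism of a full matrix ring over $\ZZ$ is inner, so it acts on $R_0$ as conjugation by some $b\in\GL(V)$.

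Suppose that it acts in this way on $R_{i-1}$, where $1\leq i\leq d$. By (b), conjugation by $g$ acts as conjugation by $b$ on the endomorphisms of the $i$-th factor of $X$. By (a), conjugation by $\varphi_Z$ then does the same on $R_i$. By induction, $(b^{\otimes d}\otimes1)^{-1}g$ commutes with $\End(V^{\otimes d})$, and therefore
\[g=b^{\otimes d}\otimes w\quad\text{with }w\in\GL(W).\]

Write $b=\gamma^\vee$ with $\gamma\in\GL(U^+)$. The map $g\otimes\varphi_{W_j}$ descends, along the bracket, to an automorphism of $A_j^*\otimes W\otimes W_j$. Passing to duals, we see that $\gamma^{\otimes d}A_j=A_j$. In particular $\gamma e=\pm e$. Changing the sign of $\gamma$ if necessary, and adjusting that of $w$, we get $\gamma e=e$. Then $\gamma U=U$, and so $\gamma\in\Gamma$.

Finally, choose $a\in W$ and $\xi\in W^*$ with $\xi(a)=1$, and put $s=(\varphi\xi)(wa)\in\ZZ$. Applying $\varphi$ to $[v\otimes a,\xi]$ shows that $\varphi$ acts on $E^*\oplus F^*$ as $s\gamma_E^\vee\oplus s\gamma_F^\vee$. This is an automorphism, so $s=\pm1$. Hence $K$ is preserved. If $\Delta(\varphi_{L/K})=1$, then its factor $\Delta(s\gamma_F)$ is $1$. Thus (L1) follows from (C1).

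For (L2), take $\gamma$ as in (C2). Together with arbitrary automorphisms of the modules \eqref{eq:aux}, it induces a graded automorphism $\varphi$ of $L$ preserving each $X_i$. Choose these automorphisms from left to right by Lemma~\ref{lem:neutral}, applied each time to the direct sum of the relevant left factors. Then $\varphi$ is hyperbolic, $\Delta(\varphi_{L/K})=1$ and $\Delta(\varphi_K)=n$.
\end{proof}

We record one more property of $L$ for the next step.

\begin{lem}\label{lem:tree}
There are non-zero elements $x_i\in X_i$ such that the pairs $i<j$ with $[x_i,x_j]\neq0$ are the edges of a connected graph on $\{1,\ldots,p\}$, and these brackets are linearly independent modulo $K$.
\end{lem}

\begin{proof}
In $X$ take $v\otimes a\neq0$, where $\pi_F(v)$ and all $\pi_{A_j}(v)$ are non-zero. In $W^*$ take $\xi$ with $\xi(a)\neq0$. In $Y$ and $Y'$ take $u\otimes a'$ and $u\otimes a''$, with $u\neq0$ and $a',a''$ linearly independent. In the other summands take any non-zero elements. The graph consists of the path $X,D_2,\ldots,D_c$ and the edges from $X$ to $Y$, $Y'$, $W^*$ and the $W_j$. The two brackets in $Z$ are independent, and each of the others lies in a summand of its own and is non-zero modulo $K$.
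\end{proof}

\subsection{Making the decomposition invariant}

Take modules $T_1,\ldots,T_p$ whose ranks satisfy $t_1\geq\rk L_1+4$ and $t_i>t_1+\cdots+t_{i-1}$. Put $T=\bigoplus T_i$ and
\[L'=L\oplus T\oplus\bigoplus_{i=1}^p(X_i\otimes T_i),\]
with $T$ in degree $1$ and $X_i\otimes T_i$ in degree $2$. The only new non-zero brackets are $[x,y]=-[y,x]=x\otimes y$ for $x\in X_i$ and $y\in T_i$. As before, this is a graded Lie ring of class $c$, and $K$ is central in it.

Call a non-zero element $u\in(L'_1)_\QQ$ \emph{regular} if the only $u'\in(L'_1)_\QQ$ with $[u,u']\in K_\QQ$ are the multiples of $u$.

\begin{lem}\label{lem:second}
The group of all graded automorphisms of $L'$ which preserve $K$ represents $S$. Moreover, the regular elements form a non-empty Zariski open set.
\end{lem}

\begin{proof}
Let $u\in L'_1$ have components $u_i\in X_i$. The restriction of $\ad u$ to $T$ has rank $\sum_{u_i\neq0}t_i$. If $u\in T$, then $\ad u$ has rank at most $\rk L_1<t_1$ on all of $L'_1$. So $T$ is the set of $u$ for which $\ad u$ has rank less than $t_1$ on $L'_1$, and it is preserved by every graded automorphism. Next, $X_i\oplus T$ is the set of $u$ for which $\ad u$ has rank $0$ or $t_i$ on $T$, so it is preserved too.

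Consequently, a graded automorphism $\varphi'$ preserves the ideal $J=T\oplus[L'_1,T]$, and induces on $L'/J=L$ a graded automorphism $\varphi$ which preserves each $X_i$. If $\varphi'K=K$, then $\varphi'_K=\varphi_K$, and $\Delta(\varphi'_{L'/K})=\Delta(\varphi'_J)\Delta(\varphi_{L/K})$. So (L1) follows from Lemma~\ref{lem:first}. Conversely, any such $\varphi$ extends to $L'$ by arbitrary automorphisms of the $T_i$. Choosing them by Lemma~\ref{lem:neutral} gives (L2).

Regularity means that $\ad u:(L'_1)_\QQ\to(L'_2/K)_\QQ$ has the largest possible rank $\rk L'_1-1$, so it is an open condition. Take the $x_i$ of Lemma~\ref{lem:tree} and non-zero $y_i\in T_i$, and put $u=\sum(x_i+y_i)$. Suppose that $u'=\sum(x_i'+y_i')$ satisfies $[u,u']\in K_\QQ$. The component in $(X_i\otimes T_i)_\QQ$ gives $x_i\otimes y_i'=x_i'\otimes y_i$. So $x_i'=\lambda_ix_i$ and $y_i'=\lambda_iy_i$ for some $\lambda_i\in\QQ$. What remains is
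\[\sum_{i<j}(\lambda_j-\lambda_i)[x_i,x_j]\in K_\QQ.\]
By Lemma~\ref{lem:tree} all $\lambda_i$ are equal. So $u$ is regular.
\end{proof}

\subsection{Producing $k$-th powers}

Let $\Lambda=\ZZ[\varepsilon]/(\varepsilon^{2k})$. Our final Lie ring is a quotient of a truncated current algebra:
\[\widehat L=(L'\otimes\Lambda)/(K\otimes\varepsilon\Lambda)=L'\oplus\bigoplus_{i=1}^{2k-1}(L'/K)\,\varepsilon^i.\]
The bracket is $\Lambda$-bilinear and $\varepsilon$ has degree $0$. This is a graded Lie ring of class $c$, with $\widehat L_1=L'_1\otimes\Lambda$.

\begin{lem}\label{lem:third}
For every graded automorphism $\psi$ of $\widehat L$ there are a graded automorphism $\varphi$ of $L'$ preserving $K$ and a sign $\lambda=\pm1$ such that
\[\Delta(\psi)=\Delta(\varphi_K)\,\bigl(\Delta(\varphi_{L'/K})\,\Delta(\lambda\varphi_{L'/K})\bigr)^k.\]
\end{lem}

\begin{proof}
Let $\Omega$ be the set of elements of $(\widehat L_1)_\QQ$ with regular constant term. It is non-empty and Zariski open. We first note that if $u\in\Omega$ and $v\in(\widehat L_1)_\QQ$ commute, then $v\in\Lambda_\QQ u$. Indeed, let $v_i\varepsilon^i$ be the lowest term of $v$ and let $u_0$ be the constant term of $u$. Then $[u_0,v_i]\in K_\QQ$, so $v_i=\mu u_0$ with $\mu\in\QQ$, and we can continue with $v-\mu\varepsilon^iu$.

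Consider the $\QQ$-linear map $\theta=\psi\circ\varepsilon\circ\psi^{-1}$ of $(\widehat L_1)_\QQ$. Since $[\varepsilon x,x]=0$ for all $x$, we have $[\theta u,u]=0$ for all $u$. So for $u\in\Omega$ we can write $\theta u=\sigma(u)u$ with $\sigma(u)\in\Lambda_\QQ$. Fix $u\in\Omega$. Let $v\in\Omega$ be such that $u+v\in\Omega$ and the constant terms of $u$ and $v$ are linearly independent. Then $u,v$ are independent over $\Lambda_\QQ$, and additivity of $\theta$ gives $\sigma(u)=\sigma(u+v)=\sigma(v)$. These $v$ are Zariski dense, so $\theta$ is multiplication by a single element $\sigma\in\Lambda_\QQ$. As $\widehat L_1$ generates $\widehat L_\QQ$, we obtain
\[\psi(\varepsilon x)=\sigma\psi(x)\quad\text{for all }x\in\widehat L_\QQ.\]
We have $\sigma^{2k}=0$ and $\sigma^{2k-1}\neq0$, so $\sigma\equiv\lambda\varepsilon$ modulo $\varepsilon^2$ for some non-zero $\lambda\in\QQ$.

It follows that $\psi$ preserves each of the ideals $\varepsilon^i\widehat L=\widehat L\cap\varepsilon^i\widehat L_\QQ$. Let $\varphi$ be the graded automorphism induced on $\widehat L/\varepsilon\widehat L=L'$. For $1\leq i\leq2k-1$, multiplication by $\varepsilon^i$ maps $L'$ onto $\varepsilon^i\widehat L/\varepsilon^{i+1}\widehat L$ with kernel $K$, and $\psi$ sends the class of $\varepsilon^ix$ to $\lambda^i$ times the class of $\varepsilon^i\varphi(x)$. So $\varphi$ preserves $K$, and $\psi$ acts on this quotient as $\lambda^i\varphi_{L'/K}$. Taking determinants for $i=1$ gives $\lambda=\pm1$. The formula now follows by multiplying over $i=0,\ldots,2k-1$.
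\end{proof}

The three steps combine to give:

\begin{prop}\label{prop:lie}
Let $(\Gamma,E,F)$ be a code for $S$, and let $\widehat L$ be the Lie ring constructed above. Every $n\in S$ equals $\Delta(\psi)$ for a hyperbolic graded automorphism $\psi$ of $\widehat L$. Every $k$-free value of $\Delta$ on graded automorphisms of $\widehat L$ lies in $S$.
\end{prop}

\begin{proof}
For $n\in S$, take $\varphi\in\Aut(L')$ as in (L2), by Lemma~\ref{lem:second}. Its $\Lambda$-linear extension induces a hyperbolic automorphism $\psi$ of $\widehat L$ with $\Delta(\psi)=\Delta(\varphi_K)\Delta(\varphi_{L'/K})^{2k}=n$. Conversely, if $\Delta(\psi)$ is $k$-free, then $\Delta(\varphi_{L'/K})=\Delta(\lambda\varphi_{L'/K})=1$ in Lemma~\ref{lem:third}. So $\Delta(\psi)=\Delta(\varphi_K)$, which lies in $S$ by (L1).
\end{proof}

\section{The Reidemeister spectra of nilpotent groups}

We are now ready for the main result.

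\begin{thm}\label{thm:main}
Let $S\subseteq\NN$ be recursively enumerable and let $c,k\geq2$. There is a finitely generated torsion-free nilpotent group $N$ of class $c$ such that
\begin{enumerate}
\item every $n\in S$ is the Reidemeister number of a hyperbolic automorphism of $N$;
\item every $k$-free integer in $\Spec_R(N)$ belongs to $S$.
\end{enumerate}
A finite presentation of $N$ can be computed from $c$, $k$ and a program which lists $S$.
\end{thm}

\begin{proof}
Take a code for $S$ by Proposition~\ref{prop:code}, and apply Lemma~\ref{lem:group} to the Lie ring of Proposition~\ref{prop:lie}. The polynomial $D$ of Section~\ref{sec:res} can be computed from the program, and all later constructions are explicit.
\end{proof}

The integers which are not $k$-free are at least $2^k$ and have density $1-1/\zeta(k)$, which tends to $0$. So any recursively enumerable set agrees with a Reidemeister spectrum on an initial interval as long as we like, and outside a set of density as small as we like. The theorem also gives two exact characterisations.

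\begin{cor}\label{cor:exact}
Let $c,k\geq2$, and let $N$ range over the finitely generated torsion-free nilpotent groups of class $c$.
\begin{enumerate}
\item A set of $k$-free integers is the set of $k$-free elements of some $\Spec_R(N)$ if and only if it is recursively enumerable.
\item Let $S\subseteq\NN$ contain all integers which are not $k$-free. Then $S\cup\{\infty\}$ equals some $\Spec_R(N)$ if and only if $S$ is recursively enumerable.
\end{enumerate}
\end{cor}

\begin{proof}
Necessity was noted in Section~\ref{sec:spectra}. Sufficiency follows from Theorem~\ref{thm:main}, since the identity of $N$ has infinite Reidemeister number.
\end{proof}

By the facts recalled in Section~\ref{sec:intro}, the theorem has the following topological form.

\begin{cor}
Let $S\subseteq\NN$ be recursively enumerable and let $c,k\geq2$. There is a $c$-step nilmanifold $M$ which has, for each $n\in S$, an Anosov diffeomorphism with exactly $n$ fixed points, and this is the minimum in its homotopy class. If $n\notin S$ is $k$-free, then no self homotopy equivalence of $M$ has Nielsen number $n$, and no Anosov diffeomorphism of $M$ has exactly $n$ fixed points.
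\end{cor}

The hypothesis $c\geq2$ is necessary, by the description of the spectra of $\ZZ^r$. Some exceptional set is necessary too. For instance, the next proposition shows that no spectrum agrees with the set of factorials up to finitely many elements.

\begin{prop}
Let $N$ be a finitely generated torsion-free nilpotent group with infinite Reidemeister spectrum. There is a $\delta>0$ such that, for all large $x$, the spectrum has at least $\delta\log x$ elements in $[1,x]$.
\end{prop}

\begin{proof}
Let $r$ be the dimension of the Lie algebra, and choose $\varphi$ with $2^r<R(\varphi)<\infty$. Then $d\varphi$ has eigenvalues outside the unit circle. Let $\mu>1$ be the product of their absolute values. Consider the positive integers $\nu$ such that $|\lambda^\nu-\lambda|<|1-\lambda|/2$ for every eigenvalue $\lambda$ on the unit circle. Since a rotation of a torus is minimal on each orbit closure, these $\nu$ form an infinite set with bounded gaps. On this set $R(\varphi^\nu)/\mu^\nu$ stays between two positive constants, by \eqref{eq:anosov}. The claim follows.
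\end{proof}

\begin{rem}
Taking $S=\NN$ gives groups of every class with full spectrum. Our groups are not free nilpotent, however, and the results of this paper do not decide the conjecture of \cite{DTV20} on the groups $N_{r,c}$.
\end{rem}

\section{Decision problems for the Reidemeister spectrum}

Hilbert's tenth problem has long been known to produce unsolvable problems about \emph{endomorphisms} of nilpotent groups \cite{Rom77}. For automorphisms the classical results go the other way. Grunewald and Segal \cite{GS80} solved the isomorphism problem for finitely generated nilpotent groups, using the fact that their automorphism groups are governed by arithmetic groups. Also, the Reidemeister number of any given automorphism is easily computed. We finish by showing that the spectrum is nevertheless not computable.

\begin{thm}\label{thm:undecidable}
Fix $c\geq2$. In what follows, all discrete groups are finitely generated torsion-free nilpotent of class $c$, and are given by finite presentations.
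\begin{enumerate}
\item There is a group $N$ for which no algorithm decides whether a given integer lies in $\Spec_R(N)$.
\item There is a computable sequence of commensurable lattices $N_1,N_2,\ldots$ in one nilpotent Lie group $G$ for which no algorithm decides whether $1\in\Spec_R(N_j)$. It is equally undecidable whether $N_j\backslash G$ has an Anosov diffeomorphism with exactly one fixed point, and whether it has a diffeomorphism whose fixed point set is a single non-degenerate point.
\item The property of having full Reidemeister spectrum is $\Pi^0_2$-complete. In particular, it cannot be decided even with an oracle for the halting problem.
\end{enumerate}
\end{thm}

\begin{proof}
Let $S$ be a recursively enumerable set of primes which is not computable. Theorem~\ref{thm:main}, applied to $S$, gives (1).

For (2), take the code $(\Gamma,E,F)$ for $S$ from the proof of Proposition~\ref{prop:code}, and let $u=(1,1)\in U_0=E$. For a prime $\ell$, let $\Gamma_\ell$ be the stabiliser in $\Gamma$ of the module $\ZZ(e+u)+\ell U^+$. This tensor group consists of the $\gamma\in\Gamma$ which fix $u$ modulo $\ell$.

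If $\gamma\in\Gamma_\ell$ and $\Delta(s\gamma_F)=1$, then $s=1$ and $\Delta(\gamma_E)$ is a prime in $S$. It is divisible by $\ell$, so $\ell\in S$. Conversely, if $\ell\in S$, then the element \eqref{eq:gamma} for $n=\ell$ lies in $\Gamma_\ell$. Hence $(\Gamma_\ell,0,F)$ is a code for $\{1\}$ if $\ell\in S$, and for the empty set otherwise.

Apply the construction of Section~\ref{sec:lie}, with $k=2$, to this code. It uses only the modules which define the code, so it is computable from $\ell$. The rational spans of these modules do not depend on $\ell$, and therefore neither does the rational Lie algebra $\widehat L_\QQ$. Taking for $\ell$ the $j$-th prime, Lemma~\ref{lem:group} gives commensurable lattices $N_j$ in one Lie group $G$. By Proposition~\ref{prop:lie}, $1\in\Spec_R(N_j)$ if and only if $\ell\in S$.

If $\ell\in S$, the value $1$ is attained by a hyperbolic automorphism. This gives an Anosov diffeomorphism with exactly one fixed point, which is non-degenerate. On the other hand, any diffeomorphism whose fixed point set is a single non-degenerate point has Lefschetz number $\pm1$, and then $1\in\Spec_R(N_j)$ by \eqref{eq:anosov}. So the three properties in (2) are equivalent for these groups.

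For (3), fullness says that for every $n$ there exists an automorphism with Reidemeister number $n$, which is a $\Pi^0_2$ condition. Given a program, let $S$ consist of all integers which are not squarefree, together with the $i$-th squarefree integer for each input $i$ on which the program halts. Theorem~\ref{thm:main}, with $k=2$, effectively produces a group with spectrum $S\cup\{\infty\}$. This spectrum is full exactly when the program halts on every input, and that property is $\Pi^0_2$-complete.
\end{proof}

\end{document}
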